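# Double-spiral phase and exact correlation exponents of the non-Hermitian Ising-Gamma spin chain

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine exactly the phase diagram of the Ising-Gamma chain with loss. Besides the known antiferromagnetic, paramagnetic and spiral phases, dissipation creates a double-spiral phase with two Fermi pockets. It is present if and only if the loss rate exceeds four times the Ising coupling. With $p=1$ or $2$ pockets, we prove that the entanglement entropy grows as $(p/3)\ln L$ and that the spin correlation has exact order $r^{-p/2}$ along every transverse direction. The new phase therefore has $c=2$ and $1/r$ correlations. For $p=1$ this proves the $r^{-1/2}$ decay, which to our knowledge was unproved even in the Hermitian anisotropic chain. We also obtain the chiral order exactly and show that the spiral region grows monotonically with dissipation.

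## I. INTRODUCTION

Off-diagonal exchange can drive a gapped spin chain into a gapless chiral state. Antal, Rácz and Sasvári found such a state in the transverse Ising chain with a Dzyaloshinskii–Moriya (DM) term and reported oscillating $r^{-1/2}$ correlations [1]. The same behavior characterizes the spiral phase of the Ising-Gamma and XY-Gamma chains [2,3]. The entanglement of such Hermitian chains was computed in Refs. [4,5].

Loss adds a further control parameter. Conditioned on the absence of decay events, it makes the transverse field complex [6]. Without a DM term, Turkeshi and Schirò derived a continuously varying entropy coefficient for the steady state [7]. Luo and Meden analyzed the correlations of both the steady state and the state of least real energy [8]. Non-Hermitian Gamma couplings and staggered DM terms have also been studied [9,10].

Huang, Li and Li combined the Gamma exchange with loss [11]. Their numerical evaluation shows an expanding spiral region with two chiralities, and assigns to it $c=1$ and $r^{-1/2}$ correlations. Here we derive the phase boundaries and show that this classification misses a phase with different exponents.

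The main difficulty is the spin correlation. In time-reversal-invariant chains it is a scalar Toeplitz determinant, for which rigorous asymptotics are available [12,13]. In a spiral phase it is a block determinant whose jumps lie at the borderline excluded from the theorem of Basor, Ehrhardt and Virtanen [14]. Moreover, the leading amplitude of a block determinant can vanish, so counting jumps does not fix the exponent. We resolve both points for this model.

Section II solves the model and Sec. III defines the observables. Section IV gives the phase diagram, Sec. V the properties of the spiral phases, and Sec. VI the behavior at and beyond their boundaries. Section VII summarizes. The longer proofs are in the appendices.

## II. MODEL AND ANALYTICAL SOLUTION

In units of the Ising coupling, the Hamiltonian of Ref. [11] is

$$H=\sum_j\Big[\sigma^x_j\sigma^x_{j+1}+\Gamma(\sigma^x_j\sigma^y_{j+1}+\alpha\sigma^y_j\sigma^x_{j+1})+h\sigma^z_j-\tfrac{i\eta}{4}(1+\sigma^z_j)\Big].\tag{1}$$

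Define

$$g=\sqrt{1+\Gamma^2(1+\alpha)^2},\qquad \delta=\Gamma(1-\alpha),\qquad \gamma=\eta/4 .$$

A rotation about the $z$ axis diagonalizes the symmetric exchange. In the rotated Pauli matrices $X,Y,Z$, and up to a constant,

$$H=\sum_j\Big[\tfrac{1+g}{2}X_jX_{j+1}+\tfrac{1-g}{2}Y_jY_{j+1}+\tfrac{\delta}{2}(X_jY_{j+1}-Y_jX_{j+1})+(h-i\gamma)Z_j\Big].\tag{2}$$

We allow any $g>0$, $\gamma\ge0$ and real $\delta,h$. This also covers the Hermitian chains of Refs. [1–3].

Introduce the Majorana operators $a_j=(\prod_{l<j}Z_l)X_j$ and $b_j=(\prod_{l<j}Z_l)Y_j$, and the fermions $c_j=(a_j+ib_j)/2=N^{-1/2}\sum_ke^{ikj}c_k$. With $\psi_k=(c_k,c^\dagger_{-k})^T$ and Pauli matrices $\tau$,

$$H=2\sum_{k>0}\psi_k^\dagger(\delta\sin k+\mathsf h_k)\psi_k+\text{const},\qquad \mathsf h_k=(\cos k-h+i\gamma)\tau_z-g\sin k\,\tau_y .$$

The eigenvalues of $\mathsf h_k$ are $\pm\varepsilon_k$, where

$$\varepsilon_k^2=(\cos k-h+i\gamma)^2+g^2\sin^2k,\qquad \operatorname{Re}\varepsilon_k\ge0 .$$

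Each pair $(k,-k)$ has two even states with energies $\pm2\varepsilon_k$ and two singly occupied states with energies $\pm2\delta\sin k$.

As in Ref. [11], the ground state is the normalized right eigenvector of least real energy. A pair is therefore singly occupied on the set

$$\mathcal F=\{k\in(0,\pi):\ |\delta|\sin k>\operatorname{Re}\varepsilon_k\},\tag{3}$$

and is in its lower even state elsewhere. We call the components of the closure of $\mathcal F$ *pockets*, their endpoints *Fermi momenta*, and their number $p$.

We take $N\to\infty$ first. The parity constraint and the unpaired momenta affect a bounded number of modes and drop out of local expectation values.

## III. OBSERVABLES AND METHODS

### A. Covariance symbol

The state is Gaussian and is determined by $\Phi(k)=2\langle\psi_k\psi_k^\dagger\rangle-1$. Let $v_k$ be a unit vector with $\mathsf h_kv_k=-\varepsilon_kv_k$. Then

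$$\Phi(k)=\begin{cases}\operatorname{sgn}(\delta\sin k)\,\mathbb 1,&|k|\in\mathcal F,\\ \mathbb 1-2v_kv_k^\dagger,&\text{otherwise.}\end{cases}\tag{4}$$

This matrix is Hermitian and unitary. We write $T_n(\Phi)$ for its Toeplitz matrix with $n\times n$ blocks, and $T(\Phi)$ for the half-line operator.

Suppose $p\ge1$. At a Fermi momentum in $(0,\pi)$ we have $\operatorname{Re}\varepsilon_k>0$, so $v_k$ continues smoothly through it. In a smooth orthonormal basis, $\Phi$ is then diagonal and one entry changes sign. We call this a *flip*.

If $|h|=1$, one pocket reaches $k=0$ or $\pi$, and both entries flip there. In all cases $\Phi$ is smooth on the Brillouin zone apart from exactly $4p$ flips.

### B. Order parameters

Let $\sigma^\varphi=X\cos\varphi+Y\sin\varphi$ and $G^\varphi_r=\langle\sigma^\varphi_0\sigma^\varphi_r\rangle$. One value of $\varphi$ gives the correlator $G^{xx}_r$ of Ref. [11].

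Put $a^\varphi=a\cos\varphi+b\sin\varphi$ and $b^\varphi=b\cos\varphi-a\sin\varphi$. Then $\sigma_0^\varphi\sigma_r^\varphi=\prod_{j=0}^{r-1}(-ib^\varphi_ja^\varphi_{j+1})$, and Wick's theorem gives

$$|G^\varphi_r|^2=|\det T_r(\Phi^\varphi)|.\tag{5}$$

Here $\Phi^\varphi$ is the symbol in the cells $(b_j^\varphi,a^\varphi_{j+1})$. It is conjugate to $\Phi$ by a smooth unitary matrix function.

The chiral order is $C_h=\langle\sigma^x_j\sigma^y_{j+1}-\sigma^y_j\sigma^x_{j+1}\rangle$. Positive values are called right-handed.

### C. Entanglement entropy

With $\mathsf H(t)=-t\ln t-(1-t)\ln(1-t)$, a block of $L$ spins has entropy

$$S_L=\tfrac12\operatorname{Tr}\mathsf H\Big(\frac{1+T_L(\Phi)}2\Big).\tag{6}$$

### D. Block Toeplitz asymptotics

We use the following result from Sec. 2 of Ref. [14]. Let $\Theta$ be a piecewise smooth matrix symbol with finitely many jumps. Suppose it is invertible everywhere, including its one-sided limits $\Theta_\pm$.

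Then $T(\Theta)$ is Fredholm if and only if no ratio $\Theta_+^{-1}\Theta_-$ has a negative eigenvalue. If in addition its index is zero, then

$$\frac{\det T_n(\Theta)}{\mathcal G^n n^\Omega}\to\mathcal E,\qquad \Omega=\frac1{4\pi^2}\sum_{\rm jumps}\operatorname{Tr}\ln^2(\Theta_+^{-1}\Theta_-),\tag{7}$$

with principal logarithms and $\ln|\mathcal G|=\int\ln|\det\Theta|\,dk/2\pi$. The constant $\mathcal E$ is nonzero exactly when $T(\Theta)$ and $T(\Theta^{-1})$ are invertible.

At a flip the ratio has eigenvalue $-1$. Hence Eq. (7) does not apply to Eq. (5) in a spiral phase.

## IV. PHASE DIAGRAM

The table collects our results. The quantities $\vartheta$ and $c_{\rm eff}$ are defined in Sec. VI.

| Region | Condition | Spin correlation | $S_L$ |
|---|---|---|---|
| Paramagnet (PM) | $p=0$, $\lvert h\rvert>1$ | exponential decay | bounded |
| Antiferromagnet (AFM) | $p=0$, $\lvert h\rvert<1$, $\gamma<g\sqrt{1-h^2}$ | long-range order | bounded |
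| Spiral | $p=1$ | $r^{-1/2}$ | $\frac13\ln L$ |
| Double spiral | $p=2$ | $r^{-1}$ | $\frac23\ln L$ |
| Achiral critical line | $\delta=0$, $\lvert h\rvert<1$, $\gamma>g\sqrt{1-h^2}$ | $r^{-2\vartheta^2/\pi^2}$ | $\frac{c_{\rm eff}}3\ln L$ |

To find $p$, put $x=\cos k$, $s=1-x^2$, and

$$w=\delta^2s-(x-h)^2,\qquad P(x)=g^2\delta^2s^2-(\gamma^2+\delta^2s)\,w,\qquad V(x)=\delta^2s\Big(\frac{g^2s}{w}-1\Big).\tag{8}$$

**Theorem 1.** Let $\delta\neq0$.

(a) A momentum lies in $\mathcal F$ exactly when $P(\cos k)<0$, that is, when $w>0$ and $V<\gamma^2$. Hence $p\le2$, and $\mathcal F$ grows with $\gamma$. If $h^2\ge1+\delta^2$, then $p=0$ for every $\gamma$. Otherwise the threshold for $p\ge1$ is $\gamma_c^2=\max(0,\inf_{w>0}V)$.

(b) If $p=2$, then $\gamma>0$,

$$g^2>1+\delta^2\qquad\text{and}\qquad\frac{(1+|h|)^2}{\gamma^2}+\frac{1+|h|}{\delta^2}<1 .\tag{9}$$

(c) Let $h=0$. If $g^2(\delta^2-1)>\delta^4$, define

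$$\gamma_1=\frac{|\delta|\big(g+\sqrt{g^2-1-\delta^2}\big)}{1+\delta^2},\qquad \gamma_2=\sqrt{g^2-\delta^2}.\tag{10}$$

Then $\gamma_1<\gamma_2$, with $p=0$ for $\gamma\le\gamma_1$, $p=2$ for $\gamma_1<\gamma<\gamma_2$, and $p=1$ for $\gamma\ge\gamma_2$. If $g^2(\delta^2-1)\le\delta^4$, then $p=1$ when $\gamma^2>g^2-\delta^2$ and $p=0$ otherwise.

(d) For every fixed $\Gamma\ne0$, the double spiral occurs in the $(\alpha,h)$ plane of Eq. (1) if and only if $\eta>4$. It then contains an open set.

*Proof.* (a) We have $2(\operatorname{Re}\varepsilon)^2=|\varepsilon^2|+\operatorname{Re}\varepsilon^2$. For $\lambda>0$, the inequality $\operatorname{Re}\varepsilon<\lambda$ is therefore equivalent to

$$(\operatorname{Im}\varepsilon^2)^2<4\lambda^2(\lambda^2-\operatorname{Re}\varepsilon^2).$$

With $\lambda^2=\delta^2s$ this reads $P<0$. The polynomial $P$ is nonzero, has degree at most four, and satisfies $P(\pm1)=\gamma^2(1\mp h)^2\ge0$. Each pocket thus uses two distinct roots, so $p\le2$. Finally, $V$ does not depend on $\gamma$, and $w$ is positive somewhere exactly when $h^2<1+\delta^2$.

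(b) At $\gamma=0$, $P/s$ has degree at most two and is nonnegative at $\pm1$, so $p\le1$. Let $\gamma>0$, and take $h\ge0$ by the symmetry $(x,h)\to(-x,-h)$.

Two pockets give four distinct roots $x_i\in(-1,1]$. Since $P(-1)>0$, the leading coefficient $\delta^2(g^2-1-\delta^2)$ is positive. The numbers $t_i=(1-x_i)/(1+x_i)\ge0$ satisfy

$$\prod_i t_i=\frac{P(1)}{P(-1)}=\frac{(1-h)^2}{(1+h)^2},\qquad \frac14\sum_i t_i=-\frac{P'(-1)}{2P(-1)}-1=\frac{\delta^2}{(1+h)^2}-\frac{\delta^2}{\gamma^2}-\frac h{1+h}.$$

The strict inequality between arithmetic and geometric means gives

$$\frac{\delta^2}{(1+h)^2}-\frac{\delta^2}{\gamma^2}>\frac{h+\sqrt{|1-h^2|}}{1+h}\ge\frac1{1+h},$$

which proves Eq. (9).

(c) Put $\mu=1+\delta^2$. At $h=0$ we have $w=\delta^2-\mu x^2$ and

$$V=\frac{\delta^2}{\mu^2}\Big[(g^2-\mu)w+\frac{g^2}w+2g^2-\mu\Big].\tag{11}$$

This is strictly convex on $0<w\le\delta^2$. It diverges as $w\to0$ and equals $g^2-\delta^2$ at $w=\delta^2$.

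Its minimum is interior exactly when $g^2(\delta^2-1)>\delta^4$. The minimum is then $\gamma_1^2$, attained at $w=g/\sqrt{g^2-\mu}$. A sublevel interval whose closure avoids $w=\delta^2$ gives two intervals in $x$. One that reaches this point gives a single interval.

(d) Equation (9) forces $\gamma>1$. Conversely, $g^2-\delta^2=1+4\Gamma^2\alpha$. As $\alpha\to\infty$, the first case of (c) applies, with $\gamma_1\to1$ and $\gamma_2\to\infty$. The four roots are then simple and interior, so they persist under small changes of the parameters. ∎

At $\Gamma=1$, Eq. (9) requires $\alpha>2$. As an example, take $\eta=12$, a loss rate used in Ref. [11], and $h=0$.

- At $\alpha=4$, $P=9(16s^2-9s+1)$. There are two pockets, with Fermi momenta at $\sin^2k=(9\pm\sqrt{17})/32$.
- At $\alpha=3$, $P=48s^2-41s+9>0$, so the state is AFM. The disappearance of this phase at $\eta=12$, reported in Ref. [11], therefore does not extend to the whole plane.

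## V. PROPERTIES OF THE SPIRAL PHASES

Let $k_1,\dots,k_{2p}$ be the Fermi momenta.

**Theorem 2.** Suppose $p\ge1$. For every direction $\varphi$ there is a constant $C$ such that

$$|G_r^\varphi|\le C\,r^{-p/2}\qquad\text{for all } r\ge1 .$$

The same bound holds for $G^{xy}_r$ and $G_r^{yx}$. For every $\theta\in(0,1)$ there is $C_\theta>0$ such that

$$|G^\varphi_r|\ge C_\theta\,r^{-p/2}$$

for all sufficiently large $r$ with $\cos(k_ir)\ge\theta$ for $i=1,\dots,2p$.

The proof is in Appendix A. By recurrence of rotations on a torus, the distances admitted in the lower bound form an infinite set with bounded gaps. The exponent $p/2$ is therefore exact at every point with $p\ge1$, including $\eta=0$.

**Theorem 3.** If $p\ge1$, then $S_L=(p/3)\ln L+o(\ln L)$.

The proof is in Appendix B. The relation between jumps and entropy is the one known for Hermitian chains [4,5]. The value $c=2$ arises only through loss, since $p\le1$ at $\eta=0$.

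The chirality follows from the identity $\sum_j(X_jY_{j+1}-Y_jX_{j+1})=4\sum_k\sin k\,c_k^\dagger c_k$. Even pairs contribute nothing, so

$$C_h=-\frac2\pi\operatorname{sgn}(\delta)\,\big|\{x\in(-1,1):P(x)<0\}\big|,\tag{12}$$

where the bars denote total length. For $\Gamma>0$, every spiral is thus left-handed at $\alpha<1$ and right-handed at $\alpha>1$, as observed in Ref. [11]. At $\Gamma=1$ the double spiral is always right-handed.

By Theorem 1(a), $|C_h|$ is nondecreasing in $\eta$. For $h^2<1+\delta^2$ the pockets eventually fill the interval $w>0$, so

$$\lim_{\eta\to\infty}|C_h|=\frac{4|\delta|\sqrt{1+\delta^2-h^2}}{\pi(1+\delta^2)} .$$

## VI. PHASE TRANSITIONS AND CRITICAL BEHAVIORS

Equations (11) and (12) give the onset of chirality at $h=0$. At $\gamma_1$, two pockets open around quadratic minima of $V$, so $|C_h|\propto(\gamma-\gamma_1)^{1/2}$. They merge at $k=\pi/2$ when $\gamma=\gamma_2$. Increasing loss thus produces the sequence $c=0\to2\to1$.

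The two thresholds meet when $g^2(\delta^2-1)=\delta^4$. There $V-V_{\min}\propto x^4$, and the onset exponent is $1/4$.

It remains to describe $p=0$. This includes the line $\delta=0$, or $\alpha=1$, which separates the two chiralities. For $|h|<1$, define $\vartheta\in[0,\pi/2)$ by

$$\cos\vartheta=\min\big(1,\;g\sqrt{1-h^2}/\gamma\big).$$

If $\gamma\ge g\sqrt{1-h^2}$, then $\operatorname{Re}\varepsilon_k=0$ at $\cos k=h$, so any $\delta\ne0$ opens a pocket. The case $p=0$, $\vartheta>0$ therefore occurs only at $\delta=0$.

**Theorem 4.** Suppose $p=0$.

(a) If $|h|>1$, then $G_r^\varphi$ decays exponentially and $S_L$ is bounded.

(b) If $|h|<1$ and $\gamma\ne g\sqrt{1-h^2}$, then $r^{2\vartheta^2/\pi^2}|G_r^\varphi|$ converges. The limit is positive for all but at most one $\varphi$ modulo $\pi$. The entropy is bounded for $\vartheta=0$. Otherwise $S_L=(c_{\rm eff}/3)\ln L+o(\ln L)$, with

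$$c_{\rm eff}=\frac3{\pi^2}\int_0^1\mathsf H\Big(\frac{1+\sqrt{1-4t(1-t)\sin^2\vartheta}}2\Big)\frac{dt}{t(1-t)} .\tag{13}$$

The proof is in Appendix C. Along the critical line the correlation exponent varies continuously within $(0,1/2)$, and $c_{\rm eff}$ within $(0,1)$. The line is thus outside the Ising universality class. At the points $\Gamma=\alpha=1$, $h=0.95$ of Ref. [11], the formula gives exponents $0.129$ for $\eta=4$ and $0.362$ for $\eta=12$.

The chain with $\delta=0$ is the complex-field XY model of Ref. [8], and we claim no priority for its nonuniversal behavior. Equation (13) is the counterpart of the steady-state formula of Ref. [7]. What Appendix C adds to Eq. (7) is the proof that the amplitude is nonzero.

## VII. SUMMARY

The phases of the lossy Ising-Gamma chain are governed by one quartic polynomial. Its roots give the Fermi momenta and the chiral order. For $\eta>4$ they reveal a double-spiral phase with $c=2$ and $1/r$ correlations. In both spiral phases, matching upper and lower bounds fix the correlation exponent.

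We have not computed the amplitudes or wave numbers of the spiral oscillations. All results concern the state of least real energy, which in general differs from the long-time state of the no-click evolution [8].

## APPENDIX A: SPIN CORRELATIONS IN THE SPIRAL PHASES

We compare Eq. (5) with determinants having one jump each, in the spirit of the localization method [14,15].

Write $n=r$ and $z=e^{-ik}$. Identify a sequence $f_j$ with $f(z)=\sum_jf_jz^j$, so that symbols act by multiplication. Let $\Pi$ project on the *window* $0\le j<n$, and put $D_j=1+\min(|j|,|j-n|)$. All constants are independent of $n$.

### 1. Separating the flips

Label the flips by $\nu=1,\dots,4p$, located at points $z_\nu$. Put

$$\hat\Phi=\Phi^\varphi\oplus\mathbb 1_{4p-2},\qquad U=\operatorname{diag}\big((-z/z_\nu)^{\beta_\nu}\big).$$

Half of the $\beta_\nu$ equal $\frac12$ and the rest equal $-\frac12$. The $\nu$th entry of $U$ is smooth apart from a sign change at $z_\nu$.

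Near each jump, choose a smooth unitary $B$ such that $B\hat\Phi B^{-1}$ is diagonal, with flip $\nu$ in position $\nu$. The unitary group is connected, so $B$ extends smoothly to the circle. Then $A=\hat\Phi B^{-1}U^{-1}$ is smooth and unitary, and $\hat\Phi=AUB$.

Since $\det\hat\Phi=\pm1$, the winding number of $\det AB$ is $-\sum_\nu\beta_\nu=0$. The loop $(AB)^{-1}$ is therefore contractible. It can be written as a finite product $e^{Q_1}\cdots e^{Q_m}$ with smooth anti-Hermitian $Q_i$.

### 2. Reduction to the edges

Call a sequence of operators *local* if its entries are $O((1+|j-l|)^{-M})$ for every $M$. Call it an *edge term* if they are $O(D_j^{-M}D_l^{-M})$ for every $M$.

Local operators form an algebra closed under exponentiation, and edge terms form an ideal in it. The commutator of $\Pi$ with a smooth symbol is an edge term. Write $\equiv$ for equality modulo edge terms.

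The operator $Y_t=1-\Pi+\Pi e^{tQ}\Pi$ satisfies $\dot Y_t\equiv\Pi Q\Pi\,Y_t$. Duhamel's formula therefore gives $e^{\Pi Q\Pi}\equiv Y_1$. It follows that

$$W:=e^{\Pi Q_1\Pi}\cdots e^{\Pi Q_m\Pi}A\equiv(1-\Pi)A+\Pi B^{-1}.$$

Set $\mathcal L=1-\Pi+\hat\Phi\Pi$ and $\mathcal N=1-\Pi+U\Pi$. Then

$$A^{-1}\mathcal LW=A^{-1}(1-\Pi)W+UB\Pi W=\mathcal N+K_1+UK_2,\tag{A1}$$

with edge terms $K_1,K_2$.

The operator $WA^{-1}$ is unitary and equals the identity outside the window. Also $\det\mathcal L=\det T_n(\Phi^\varphi)$. Since $\mathcal N$ is invertible by the next step,

$$|G_n^\varphi|^2=|\det T_n(U)|\,|\det(1+E)|,\qquad E=\mathcal N^{-1}(K_1+UK_2).\tag{A2}$$

### 3. A single flip

For $z_\nu=1$ and $\beta_\nu=\frac12$, the matrix entries of $U$ are $1/[\pi(l-j+\frac12)]$. A general $z_\nu$ multiplies them by $z_\nu^{l-j}$. The case $\beta_\nu=-\frac12$ follows by reflecting the window.

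Let $\kappa_j=4^{-j}\binom{2j}j\asymp(1+j)^{-1/2}$. By Cauchy's determinant formula [16], each diagonal entry of $U$ contributes

$$\prod_{j=0}^{n-1}\frac1{\pi(j+\frac12)\kappa_j^2}\asymp n^{-1/4}.$$

Hence $|\det T_n(U)|\asymp n^{-p}$.

Put $\chi_j=\sqrt n\,\kappa_j\kappa_{n-1-j}$ in the window and $\chi_j=0$ outside. Then $\chi_j=O(D_j^{-1/2})$ and $\chi_{j+1}-\chi_j=O(D_j^{-3/2})$.

**Lemma.** Let $R$ be the $\nu$th diagonal component of $\mathcal N^{-1}$ or of $\mathcal N^{-1}U$. Its entries are uniformly bounded. For $j$ in the window,

$$R_{jl}=d_l\,z_\nu^{-j}\chi_j+O(D_l^2D_j^{-3/2}),\qquad d_l=O(1).\tag{A3}$$

*Proof.* Take $z_\nu=1$ and $\beta_\nu=\frac12$, and let $e_l$ be the unit sequence at $l$. We have $\mathcal N^{-1}e_l=e_l$ for $l$ outside the window, and $\mathcal N^{-1}Ue_l=e_l$ for $l$ inside. These cases satisfy the claim with $d_l=0$.

For the remaining cases, define $\rho(y)=\prod_{i=0}^{n-1}\frac{y-i}{y-i-1/2}$ and

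$$J(y)=\frac{\rho(y)}{\rho'(l)(y-l)}\quad(\mathcal N^{-1},\ l\text{ inside}),\qquad J(y)=\frac{\rho(y)}{\pi\rho(l+\frac12)(y-l-\frac12)}\quad(\mathcal N^{-1}U,\ l\text{ outside}).$$

Expanding $J$ in partial fractions shows that

$$R_{jl}=-\pi\operatorname*{Res}_{y=j+1/2}J\quad(j\text{ inside}),\qquad R_{jl}=-J(j)\quad(j\text{ outside}).$$

Let $\omega_j=[(1+|j|)/(1+|j-n|)]^{1/2}$. Inside the window,

$$\operatorname*{Res}_{y=j+1/2}\rho=(j+\tfrac12)\kappa_j\kappa_{n-1-j},\qquad \rho'(j)=\frac{-1}{(n-j-\frac12)\kappa_j\kappa_{n-1-j}},$$

and both have modulus $\asymp\omega_j$. Outside, the product defining $\rho$ gives $\rho(j)\asymp\rho(j+\frac12)\asymp\omega_j$. Thus

$$|R_{jl}|\le\frac{C\,\omega_j}{\omega_l\,(1+|j-l|)}\le C .$$

Now let $j$ lie in the window. If $l>n/2$, this estimate is $O(D_l^{3/2}(1+n-j)^{-3/2})$, and we take $d_l=0$.

If $l\le n/2$, then $1/\omega_l=O(\sqrt n)$, and the residue has the form

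$$R_{jl}=d_l\,\chi_j\,\frac{j+\frac12}{j+\frac12-l'},\qquad l'\in\{l,\,l+\tfrac12\},$$

with bounded $d_l$. The fraction is $1+O(D_l^2/(1+j))$, which gives Eq. (A3). ∎

### 4. Upper bound

The lemma gives $E_{jl}=O(D_l^{-M})$ for every $M$. The matrix $D_j^{-2}E_{jl}D_l^2$ has the same Fredholm determinant, and its trace norm is bounded. Hence $|\det(1+E)|\le C$, and Eq. (A2) proves the upper bound.

For a mixed correlator, the last Majorana operator is rotated. This changes $\Pi$ in $\mathcal L$ by an edge term, so Eq. (A1) keeps its form and the same bound follows.

### 5. Lower bound

Suppose that $\det(1+E)\to0$ along a sequence $n\to\infty$ with $\operatorname{Re}z_\nu^n\ge\theta$ for all $\nu$. We derive a contradiction.

*An approximate null vector.* The trace norm above is bounded, so some eigenvalue $\lambda$ of $E$ tends to $-1$. By the bound on $E_{jl}$, its eigenvector $\xi$ is bounded. Normalize $\|\xi\|_\infty=1$. The equation $\xi=\lambda^{-1}E\xi$ then implies

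$$\sum_lD_l^{-2}|\xi_l|\ge\text{const}>0.\tag{A4}$$

The vectors $K_1\xi$ and $K_2\xi$ are $O(D_j^{-M})$. Equation (A1) therefore gives

$$\mathcal LW\xi=(1+\lambda^{-1})A(K_1+UK_2)\xi\to0\quad\text{in }\ell^2.\tag{A5}$$

Put $f=\Pi W\xi=\Pi B^{-1}\Pi\xi+O(D_j^{-M})$. Apply the lemma to $\xi=\lambda^{-1}E\xi$, and use the smoothness of $B$ and the slow variation of $\chi$. In the window this gives

$$f_j=\sqrt\pi\sum_\nu q_\nu z_\nu^{-j}\chi_j+O(D_j^{-3/2}),$$

with bounded vectors $q_\nu$. From here on, terms with equal $z_\nu$ are combined.

*Limits at the two edges.* Pass to a subsequence on which the $q_\nu$ converge, $z_\nu^n\to\zeta_\nu$, $f_j\to f^L_j$ and $f_{n+j}\to f^R_j$ for every $j$. Since $\sum_j\kappa_jz^j=(1-z)^{-1/2}$,

$$f^L=\sum_\nu q_\nu\Big(1-\frac z{z_\nu}\Big)^{-1/2}+O(1),\qquad f^R=\sum_\nu\bar\zeta_\nu q_\nu\frac{z_\nu}z\Big(1-\frac{z_\nu}z\Big)^{-1/2}+O(1).\tag{A6}$$

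Both functions lie in $L^{3/2}$. The function $f^L$ contains only nonnegative powers of $z$, and $f^R$ only negative powers.

The Fourier coefficients of $\hat\Phi$ are $O(1/(1+|j|))$, and $f_j=O(D_j^{-1/2})$. Near either edge, the far half of the window thus contributes $O(n^{-1/2})$ to $\hat\Phi f$. The near half converges by dominated convergence.

Equation (A5) now shows that $\hat\Phi f^L$ contains only negative powers, and $\hat\Phi f^R$ only nonnegative powers. If both $f^L$ and $f^R$ vanished, Eq. (A5) would also make $W\xi$ tend to zero near both edges. As $W^{-1}$ is local, so would $\xi$, contrary to Eq. (A4). Hence $(f^L,f^R)\ne0$.

*The singular parts vanish.* By unitarity,

$$F:=(f^R)^\dagger f^L=(\hat\Phi f^R)^\dagger(\hat\Phi f^L)$$

on the circle. The first expression lies in the Hardy class $H^{3/4}$ of the disk and vanishes at $0$. The second lies in the same class of the exterior and vanishes at $\infty$.

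The rational function

$$F_0(z)=\sum_\nu\frac{\zeta_\nu|q_\nu|^2}{1-z/z_\nu}$$

belongs to both classes, and $F-F_0$ is integrable by Eq. (A6). By Smirnov's theorem, an $H^{3/4}$ function with integrable boundary values lies in $H^1$ [17]. The mean of $F-F_0$ therefore equals both its value at $0$ and its value at $\infty$. This gives

$$\sum_\nu\zeta_\nu|q_\nu|^2=0 .$$

Since $\operatorname{Re}\zeta_\nu\ge\theta>0$, every $q_\nu$ vanishes. Thus $f^L$ and $f^R$ are bounded.

*The bounded parts vanish.* In the $4p-2$ added components $\hat\Phi=1$, so the support conditions force these components to vanish. For the other two we adapt the classical argument that a nonconstant Hermitian scalar Toeplitz operator has no eigenvalues [18].

The bounded function $(f^L)^\dagger\Phi^\varphi f^L$ is real and contains only negative powers, so it is zero. On a pocket it equals $\pm|f^L|^2$. Thus $f^L$ is a Hardy function that vanishes on an arc, and $f^L=0$. The same argument gives $f^R=0$.

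This contradiction shows that $|\det(1+E)|$ is bounded below for large admissible $n$. Equation (A2) completes the proof of Theorem 2. ∎

## APPENDIX B: ENTANGLEMENT ENTROPY

Let $\Phi$ be any piecewise smooth Hermitian unitary symbol, and put $T=T_L(\Phi)$. At each jump, let $\Phi_t=(1-t)\Phi_-+t\Phi_+$.

We first bound $\operatorname{Tr}\sqrt{1-T^2}=\|(1-\Pi)\Phi\Pi\|_1$, where $\Pi$ projects on the block. The $j$th Fourier coefficient of $\Phi$ is a sum of terms proportional to $z_\nu^{-j}/j$, one per jump, plus $O(j^{-2})$.

The remainder has summable column norms, so it contributes $O(1)$. Each jump gives two Hilbert matrices with $L$ columns. Writing $1/(i+j+1)=\int_0^\infty e^{-t(i+j+1)}dt$ bounds their trace norms by

$$\int_0^\infty\frac{\min\{\sqrt L,\,(2\sinh t)^{-1/2}\}}{\sqrt{2\sinh t}}\,dt=O(\ln L).$$

Thus $\operatorname{Tr}\sqrt{1-T^2}=O(\ln L)$. Without jumps this trace is bounded, and so is $S_L$.

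Next apply Eq. (7) to the positive definite symbols $1\pm\lambda\Phi$ with $0<\lambda<1$. For these $\mathcal E\ne0$. Add the two logarithms and use the identity

$$\tfrac12\ln^2b=\int_0^1\frac{\ln(1-t+tb)-t\ln b}{t(1-t)}\,dt\qquad(b>0)$$

on the eigenvalues of the jump ratios. With $y=\lambda^2/(1-\lambda^2)$ and $\mathsf f(u)=\ln(1+yu)$, the result is

$$\lim_{L\to\infty}\frac{\operatorname{Tr}\mathsf f(1-T^2)}{\ln L}=\frac1{2\pi^2}\sum_{\rm jumps}\int_0^1\frac{\operatorname{Tr}\mathsf f(1-\Phi_t^2)}{t(1-t)}\,dt .\tag{B1}$$

Both sides are bounded by a constant times $\sup_u|\mathsf f(u)|/\sqrt u$, uniformly in $L$. On the left this is the trace bound, and on the right it follows from $0\le1-\Phi_t^2\le4t(1-t)$.

The closed span of the functions $\ln(1+yu)/\sqrt u$ contains all $u^{j-1/2}$ with $j\ge1$. It therefore contains every continuous function on $[0,1]$ that vanishes at $0$. Hence Eq. (B1) holds for $\mathsf f(u)=\frac12\mathsf H\big((1+\sqrt{1-u})/2\big)$, which gives $S_L$.

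At a flip, one eigenvalue of $\Phi_t$ is $\pm(2t-1)$. Since $\int_0^1\mathsf H(t)\,dt/[t(1-t)]=\pi^2/3$, each flip contributes $\frac1{12}\ln L$. There are $4p$ flips, which proves Theorem 3. ∎

## APPENDIX C: STATES WITHOUT POCKETS

For $p=0$ the symbol does not depend on $\delta$, so we set $\delta=0$.

*Jumps.* If $|h|>1$, or if $|h|<1$ and $\gamma<g\sqrt{1-h^2}$, then $\Phi$ is analytic. In the remaining case of Theorem 4 it jumps at $\pm k_0$, where $\cos k_0=h$.

Put $\Delta=g\sin k_0$. The two limits of $v_k$ at $k_0$ are proportional to $(\Delta,\,\pm\sqrt{\gamma^2-\Delta^2}-\gamma)$. Their normalized overlap is $\Delta/\gamma=\cos\vartheta$.

Hence $\Phi_t$ has eigenvalues $\pm\sqrt{1-4t(1-t)\sin^2\vartheta}$, and Appendix B gives the entropy statements. Each jump ratio has eigenvalues $e^{\pm2i\vartheta}\ne-1$. The Hermitian operator $T(\Phi^\varphi)$ is therefore Fredholm with index zero, and Eq. (7) applies with $|\mathcal G|=1$ and $\Omega=-4\vartheta^2/\pi^2$. The amplitude is nonzero exactly when $\mathcal K_\varphi=\ker T(\Phi^\varphi)$ is trivial.

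*Parity of the kernel.* In the Majorana basis, $T(\Phi^\varphi)$ is Hermitian and purely imaginary, so its spectrum is symmetric about zero. The parity of $\dim\mathcal K_\varphi$ is thus constant along norm-continuous Fredholm paths.

Decreasing $\gamma$ to zero is such a path. The jump positions stay fixed, and $v_kv_k^\dagger$ is jointly continuous in $k$ and $\gamma$ on each closed arc between them.

For $|h|<1$, continue to $(g,h,\varphi)=(1,0,0)$. There $\Phi^\varphi$ is constant, so the parity is even. For $|h|>1$, continue to $|h|=\infty$. There the kernel is spanned by $b_0^\varphi$, so the parity is odd.

*Part (a).* There is a nonzero $f\in\mathcal K_\varphi$. It decays exponentially, because $f=\Phi^\varphi(\Phi^\varphi f)$, the symbol is analytic, and $\Phi^\varphi f$ is supported on negative cells. Thus $T_r(\Phi^\varphi)$ has an exponentially small singular value, while all the others are at most one. Equation (5) gives the claim.

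*Part (b).* Work in the site basis. Let $\mathcal M$ consist of those $f\in\ell^2$ supported on sites $j\ge0$ for which $\tilde f=\Phi f$ is supported on sites $j\le0$.

The map $f\mapsto(f_0,\tilde f_0)\in\mathbb C^4$ is injective on $\mathcal M$. To see this, let $\mathsf q=(\mathsf h+\mathsf h^\dagger)/2$, which couples at most neighboring sites. If $f_0=\tilde f_0=0$, then $\langle f,\mathsf q\Phi f\rangle=0$. But $\mathsf q\Phi+\Phi\mathsf q=2\operatorname{Re}\varepsilon_k$ is positive almost everywhere, so $f=0$.

Hermiticity of $\Phi$ gives $f_0^\dagger\tilde f'_0-\tilde f_0^\dagger f'_0=0$ for all $f,f'\in\mathcal M$. The image is thus isotropic for a nondegenerate form on $\mathbb C^4$, and $\dim\mathcal M\le2$.

The kernel $\mathcal K_\varphi$ is the subspace of $\mathcal M$ in which $f_0$ points along $b^\varphi$ and $\tilde f_0$ along $a^\varphi$. Kernels for different directions therefore intersect trivially. A nonzero kernel has even dimension, so it equals $\mathcal M$. This can happen for at most one direction, which proves Theorem 4. ∎

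## REFERENCES

[1] T. Antal, Z. Rácz, and L. Sasvári, Phys. Rev. Lett. **78**, 167 (1997).

[2] Z.-A. Liu, Y.-L. Dong, N. Wu, Y. Wang, and W.-L. You, Physica A **579**, 126122 (2021).

[3] Z. Zhao, T.-C. Yi, M. Xue, and W.-L. You, Phys. Rev. A **105**, 063306 (2022).

[4] Z. Kádár and Z. Zimborás, Phys. Rev. A **82**, 032334 (2010).

[5] F. Ares, J. G. Esteve, F. Falceto, and A. R. de Queiroz, Phys. Rev. A **92**, 042334 (2015); **97**, 062301 (2018).

[6] T. E. Lee and C.-K. Chan, Phys. Rev. X **4**, 041001 (2014).

[7] X. Turkeshi and M. Schirò, Phys. Rev. B **107**, L020403 (2023).

[8] J.-J. Luo and V. Meden, arXiv:2606.07275.

[9] Y.-H. Yan, R. Wang, and K.-L. Zhang, arXiv:2604.17700.

[10] H. Jiang, X.-P. Jiang, and Y.-C. Li, arXiv:2609.05470.

[11] R.-D. Huang, W.-L. Li, and Z. Li, *Tunable chiral spiral phases in a non-Hermitian Ising-Gamma spin chain*, arXiv:2601.01020.

[12] P. Deift, A. Its, and I. Krasovsky, Ann. Math. **174**, 1243 (2011).

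[13] N. G. Jones and R. Verresen, J. Stat. Phys. **175**, 1164 (2019).

[14] E. Basor, T. Ehrhardt, and J. A. Virtanen, *Asymptotics of block Toeplitz determinants with piecewise continuous symbols*, Commun. Pure Appl. Math. **78**, 120 (2025); arXiv:2307.00825.

[15] E. Basor, Indiana Univ. Math. J. **28**, 975 (1979).

[16] A. Böttcher and B. Silbermann, *Analysis of Toeplitz Operators*, 2nd ed. (Springer, 2006).

[17] P. L. Duren, *Theory of $H^p$ Spaces* (Academic Press, 1970), Ch. 2.

[18] P. Hartman and A. Wintner, Am. J. Math. **76**, 867 (1954).
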